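# The optimal last-iterate rate for stochastic monotone variational inequalities and games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players in a monotone game repeatedly act and observe one noisy gradient at the profile they played. How fast can the played profiles approach equilibrium? The best known anytime rate was $t^{-1/4}$. We show that the optimal dimension-free rate is $t^{-1/3}$ in root mean square and $t^{-2/5}$ in expectation. More generally, it is $t^{-2/(4+p)}$ in $L^p$ for $1\le p\le2$, with no logarithmic factors. The rate $t^{-1/3}$ is attained by a deterministic, uncoupled, single-loop method in which each player picks its own steplength. The faster rates for $p<2$ use shared randomness. The lower bounds hold for all algorithms.

## 1. The problem and previous results

Let $X\subseteq\mathbb R^d$ be closed and convex, and let $F:X\to\mathbb R^d$ be monotone and $L$-Lipschitz. Assume that $0\in F(x^*)+N_X(x^*)$ for some $x^*$ within distance $D$ of a given $x_0\in X$, where $N_X$ is the normal cone.

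In each round an algorithm **plays** $x_t\in X$ and observes $g_t=\Phi(x_t,\omega_t)=F(x_t)+\xi_t$. The $\omega_t$ are i.i.d., and
$$\mathbb E\,\Phi(x,\omega)=F(x),\qquad \mathbb E|\Phi(x,\omega)-F(x)|^2\le\sigma^2 .$$
In a game, $X=\prod_iX_i$ and player $i$ sees only block $i$ of $g_t$. A method that can be run in this way is *uncoupled*.

We write $|\cdot|$ for Hilbert norms and $\|\cdot\|_p=(\mathbb E|\cdot|^p)^{1/p}$. Error is measured by the tangent residual
$$\operatorname{res}(x)=\operatorname{dist}(0,F(x)+N_X(x)).$$
It dominates the gradient-mapping norm, and
$$\operatorname{gap}(x):=\sup_{y\in X}\langle F(x),x-y\rangle\le\operatorname{diam}(X)\operatorname{res}(x).$$
An *anytime last-iterate* guarantee bounds the error of the played point $x_t$ at every time $t$.

Yousefian, Nedić and Shanbhag [1] studied distributed stochastic approximation in this model. They proved almost-sure convergence when $F$ is $\eta$-strongly monotone and the players' steplengths differ by a factor below $1+\eta/L$. Without strong monotonicity, the known rates are as follows (see the comparison in [5]).

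| Source | Rate | Setting |
|---|---|---|
| Abe et al. [2] | $\tilde O(T^{-1/7})$ | known horizon $T$ |
| Ito et al.; Zheng et al. [3] | $O(t^{-1/5})$ | anytime, constrained |
| Sohrabi et al. [4] | $O(t^{-1/4})$ | anytime, unconstrained |
| Kim and Alacaoglu [5] | $O(t^{-1/4})$ | anytime, constrained |
| **This paper** | $\Theta(t^{-1/3})$ in $L^2$, $\Theta(t^{-2/5})$ in $L^1$ | anytime, constrained |

Faster rates were known for different problems:

- If only a final output must be accurate, $\tilde O(T^{-1/2})$ is achievable [6, 7].
- Dual anchoring gives $\tilde O(T^{-1/3})$ for nonexpansive maps at a prescribed final time [8].
- The rate $t^{-1/2}$ is possible if one sample can be evaluated at two points and the oracle is mean-square Lipschitz [5, 7].

To my knowledge, no lower bound excluded the exponent $1/2$ in the present model. For matrix games with *bandit* feedback, Fiegel et al. [9] proved moment-dependent last-iterate lower bounds.

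## 2. Results

Throughout, $c$ and $C$ denote positive absolute constants, and $C$ may change from line to line.

### The algorithm

For convenience the counter starts at $t=32$. A *schedule* is a pair of positive nonincreasing sequences $(\alpha_t),(\lambda_t)$ with $\alpha_{32}=1/4$ and $\alpha_t\lambda_t=4/t$.

Fix a steplength $\gamma>0$. Play $x_0$ once and call the feedback $h_{32}$. Set $w_{32}=x_0$ and $m^j_{32}=x_0$ for all $j\ge1$. For $t\ge32$, play
$$x_t=\Pi_X(w_t-\gamma h_t),$$
observe $g_t$, and update
$$
\begin{aligned}
h_{t+1}&=h_t+\alpha_t(g_t-h_t),\\
w_{t+1}&=w_t-\alpha_t\Big[w_t-x_t+\gamma(g_t-h_t)+\sum_{j\ge1}8^{-j}(w_t-m_t^j)+\lambda_t(w_t-x_0)\Big],\\
m^j_{t+1}&=m^j_t-\alpha_t\big[4^{-j}(m^j_t-w_t)+\lambda_t(m^j_t-x_0)\big]\qquad\text{if }2^j\le t .
\end{aligned}
$$
Anchors $m^j$ with $2^j>t$ stay at $x_0$. A round therefore costs one sample, one projection and $O(\log t)$ vector operations. On a product set the method is uncoupled.

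The method combines Tseng's splitting, Popov's reuse of past gradients and Halpern's anchoring. A single moving anchor appears in [10]. Here there is one moving anchor for each time scale.

**Theorem 1 (upper bound).** Let $\gamma\le c/L$ and $q\ge2$. Suppose the noise is a martingale difference sequence whose terms have $L^q$ norm at most $\sigma_q$. Then for every schedule and every $t\ge32$,
$$\|\operatorname{res}(x_t)\|_q\le C\big(\lambda_tD/\gamma+\sigma_q\sqrt{q\alpha_t}\big).\tag{1}$$
In particular:

(a) For $\gamma=c/L$ and $\alpha_t=\frac14(32/t)^{2/3}$,
$$\|\operatorname{res}(x_t)\|_2\le C(LD+\sigma)\,t^{-1/3}.$$
If the noise is bounded, then also $\operatorname{res}(x_t)=O(t^{-1/3}\sqrt{\log t})$ almost surely.

(b) For $\gamma=c/L$ and $\alpha_t=\frac14\min\{1,\max\{32/t,(LD/(\sigma t))^{2/3}\}\}$,
$$\|\operatorname{res}(x_t)\|_2\le C\Big(\frac{LD}t+\frac\sigma{\sqrt t}+\Big(\frac{\sigma^2LD}t\Big)^{1/3}\Big).$$

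(c) On a product set, each player may use its own $\gamma_i\in(0,c/L]$. The right side of (1) then becomes $C\big(\lambda_tD/\gamma_{\min}+\sigma_q\sqrt{q\alpha_t\gamma_{\max}/\gamma_{\min}}\big)$.

For the lower bound, put
$$\varepsilon_p(T)=LD\Big(\frac{\sigma^2}{L^2D^2T}\Big)^{2/(4+p)}.$$

**Theorem 2 (lower bound).** Let $0<p\le2$, $L,D,\sigma>0$ and $T\ge\sigma^2/(LD)^2$. Let $d$ be sufficiently large, let $x_0=0$, and let $X\subseteq\mathbb R^d$ be any closed convex set containing the ball of radius $2D$ about $0$. For every algorithm, even a centralized randomized one that knows all parameters, there is an instance with
$$\frac1T\sum_{t=1}^T\mathbb E\min\{\operatorname{res}(x_t),LD\}^p\ \ge\ \frac14\Big(\frac{\varepsilon_p(T)}8\Big)^p .$$
The same holds with $\operatorname{gap}(x_t)/D$ in place of $\operatorname{res}(x_t)$.

**Theorem 3 (lower moments).** For each $p\in[1,2]$ there is an algorithm that knows only $L$, is uncoupled apart from shared random bits, and satisfies for all $t$
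$$\|\operatorname{res}(x_t)\|_p\le C\big(LD+\sigma+\operatorname{res}(x_0)\big)\,t^{-2/(4+p)}.$$

**Corollary.** For $1\le p\le2$, the optimal dimension-free anytime last-iterate rate in $L^p$ is $\Theta(t^{-2/(4+p)})$. This holds for the residual and, on bounded sets, for the gap. For $p=2$, the leading term $(\sigma^2LD/t)^{1/3}$ of Theorem 1(b) is optimal up to an absolute constant.

*Proof.* Theorems 1 and 3 give the upper bounds. Suppose an algorithm has $\|\operatorname{res}(x_t)\|_p\le a\,\varepsilon_p(t)$ on all instances for all $t\ge t_0$. Since $2p/(4+p)\le2/3$, the sum in Theorem 2 is at most $t_0(LD)^p+3a^pT\varepsilon_p(T)^p$. Letting $T\to\infty$ gives $a\ge1/96$. The same argument applies to the gap on the ball of radius $2D$. ∎

**Scope.** The constants are not optimized. We assume bounded variance, as in [1], whereas [5] also allows growing variance. The lower bound uses high dimension and state-dependent noise, and is not claimed for subclasses such as bilinear games. I do not know whether shared randomness is necessary for $p<2$.

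## 3. Proof of Theorem 1

The analyses in [4, 5] compare the iterates with one noiseless trajectory. Over a window in which the $\alpha_t$ sum to $W$, the two drift apart by order $\sqrt W$, and this loss leads to $t^{-1/4}$. We show that the moving anchors turn a discrepancy in position into a discrepancy in speed that is smaller by a factor $W^{-5/8}$. A window then costs only $W^{-1/8}$, which is summable over geometrically growing windows.

Translate so that $x_0=0$, and assume $\gamma L\le1$. Put
$$\nu=\gamma\sigma_q\sqrt q,\qquad \rho_t=\lambda_tD+\nu\sqrt{\alpha_t}.$$
Every schedule satisfies, for $s\le t$,
$$1\le\frac{\alpha_s}{\alpha_t},\ \frac{\lambda_s}{\lambda_t}\le\frac ts,\qquad \rho_t\le\rho_s\le\frac ts\rho_t,\qquad \frac8t\le\alpha_t\le\frac14,\qquad\frac{16}t\le\lambda_t\le\frac12.\tag{2}$$

We use the following standard inequality for Hilbert-valued variables:
$$\|U+V\|_q^2\le\|U\|_q^2+(q-1)\|V\|_q^2\qquad\text{if }\mathbb E[V\mid U]=0.\tag{3}$$
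Indeed, $f(s)=\|U+sV\|_q^2$ has $f'(0)=0$, and Hölder's inequality gives $f''\le2(q-1)\|V\|_q^2$.

### 3.1 Lifting the iteration

The operator $F+N_X$ is maximal monotone [11, Theorem 3]. Hence
$$G=I-(I+\gamma(F+N_X))^{-1}$$
is defined everywhere, vanishes at $x^*$, and satisfies $\langle Gu-Gu',u-u'\rangle\ge|Gu-Gu'|^2$.

Let $e_t=\gamma(h_t-F(x_t))$. The projection defining $x_t$ gives $w_t-e_t-x_t\in\gamma(F+N_X)(x_t)$. Therefore
$$G(w_t-e_t)=w_t-e_t-x_t,\qquad \gamma\operatorname{res}(x_t)\le|G(w_t)|+|e_t|.\tag{4}$$

Let $\mathcal H$ be the Hilbert space of sequences $Z=(z^0,z^1,\dots)$ in $\mathbb R^d$ with norm $|Z|^2=\sum_{j\ge0}2^{-j}|z^j|^2$. Write $\iota u=(u,0,0,\dots)$. Define a self-adjoint operator $M$ by
$$(MZ)^0=\sum_{j\ge1}8^{-j}(z^0-z^j),\qquad (MZ)^j=4^{-j}(z^j-z^0)\quad(j\ge1).$$
It vanishes on constant sequences, and
$$Q(Z):=\langle Z,MZ\rangle=\sum_{j\ge1}8^{-j}|z^0-z^j|^2\le\tfrac12|Z|^2 .$$
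Set
$$M_t=M+\lambda_tI,\qquad Q_t(Z)=\langle Z,M_tZ\rangle,\qquad A_t(Z)=\iota G(z^0)+M_tZ.$$
Then $0\preceq M_t\preceq I$, and $A_t$ is 2-Lipschitz. Pairing $A_t(Z)$ with constant sequences gives
$$|G(z^0)|\le\sqrt2\,\big(|A_t(Z)|+\lambda_t|Z|\big).\tag{5}$$

By (4), the state $Z_t=(w_t,m_t^1,m_t^2,\dots)$ obeys
$$Z_{t+1}=Z_t-\alpha_t\big[\iota G(w_t-e_t)+M_tZ_t+R_t+\iota\gamma\xi_t\big].\tag{6}$$
The term $R_t$ accounts for the inactive anchors: $R_t^j=4^{-j}w_t$ if $2^j>t$, and $R_t^j=0$ otherwise. Thus $|R_t|^2\le2t^{-5}|w_t|^2$.

**Lemma 1.** Let $Z,Y\in\mathcal H$ and $e\in\mathbb R^d$. Put $U=Z-Y$ and $\Delta=\iota\big(G(z^0-e)-G(y^0)\big)+M_tU$. Then
$$|U-\alpha_t\Delta|^2\le(1-6/t)|U|^2+\alpha_t|e|^2.\tag{7}$$
If $e=0$, then also
$$|U-\alpha_t\Delta|^2\le|U|^2-\alpha_t\big(Q_t(U)+\tfrac14|\Delta|^2\big).\tag{8}$$

*Proof.* Let $\delta=G(z^0-e)-G(y^0)$ and $S=|\delta|^2+Q_t(U)$. Then $\langle U,\Delta\rangle\ge S-|e||\delta|$ and $|\Delta|^2\le2S$. Since $\alpha_t\le1/4$,
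$$|U-\alpha_t\Delta|^2\le|U|^2-\tfrac32\alpha_tS+2\alpha_t|e||\delta| .$$
For (7), use $2|e||\delta|\le|e|^2+|\delta|^2$ and $\alpha_tQ_t(U)\ge(4/t)|U|^2$. For (8), use $\frac32S\ge Q_t(U)+\frac14|\Delta|^2$. ∎

### 3.2 Noiseless trajectories

A *noiseless trajectory* started at time $s\ge32$ is a sequence with
$$Y_{r+1}=Y_r-\alpha_rv_r,\qquad v_r=A_r(Y_r).$$
We call $v_r$ its velocity and put $b_r=\lambda_r|Y_{r+1}|/r$. By (8), the map $Y_r\mapsto Y_{r+1}$ is $(1-2/r)$-Lipschitz. Let $\bar Y$ be the trajectory with $\bar Y_{32}=0=Z_{32}$.

**Lemma 2.**

(a) $|Y_r|\le|Y_s|+5D$ for $r\ge s$.

(b) For $s\le k\le n$,
$$|v_n|^2+\sum_{r=k}^{n-1}\alpha_rQ(v_r)\le\Big(|v_k|+\sum_{r=k}^{n-1}b_r\Big)^2.$$

(c) The velocity of $\bar Y$ satisfies $|\bar v_r|\le5\lambda_rD$.

*Proof.* (a) Let $Z^*=(x^*,x^*,\dots)$. Then $|Z^*|\le\sqrt2D$ and $A_r(Z^*)=\lambda_rZ^*$, so
$$|Y_{r+1}-Z^*|\le(1-2/r)|Y_r-Z^*|+(4/r)|Z^*|.$$
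Hence $|Y_r-Z^*|\le\max\{|Y_s-Z^*|,2|Z^*|\}$, which gives (a).

(b) Apply (8) to the pair $Y_r,Y_{r+1}$, for which $U=\alpha_rv_r$ and $U-\alpha_r\Delta=\alpha_rA_r(Y_{r+1})$. Since $0\le\lambda_r-\lambda_{r+1}\le\lambda_r/r$, we get
$$|v_{r+1}|\le\big(|v_r|^2-\alpha_rQ_r(v_r)\big)^{1/2}+b_r.\tag{9}$$
So $P_r=|v_r|+\sum_{i=r}^{n-1}b_i$ satisfies $P_{r+1}^2\le P_r^2-\alpha_rQ(v_r)$. Sum over $r$.

(c) We have $|\bar v_{32}|=|G(0)|\le D$. By (9) and (a), $|\bar v_{r+1}|\le(1-2/r)|\bar v_r|+5\lambda_rD/r$. Induct, using $\lambda_{r+1}\ge(1-1/r)\lambda_r$. ∎

The next lemma is the key estimate. It is an analogue of Brezis's smoothing inequality for convex gradient flows. What matters is that $5/8>1/2$ and that the first coefficient tends to $1$.

**Lemma 3 (smoothing).** Let $Y,Y'$ be noiseless trajectories on $[s,s+2\ell]\subseteq[t/2,t]$, with $W:=\ell\alpha_t\ge1$. Let $b=\sum_{r=s}^{s+2\ell-1}(b_r+b_r')$. Then
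$$|v_{s+2\ell}|\le(1+CW^{-1/8})|v'_s|+CW^{-5/8}|Y_s-Y_s'|+Cb .$$

*Proof.* Put $U_r=Y_r-Y_r'$ and $\Delta_r=v_r-v'_r$. Summing (8) over the window gives
$$\sum_r\alpha_r\big(Q_r(U_r)+\tfrac14|\Delta_r|^2\big)\le|U_s|^2.\tag{10}$$
On each half of the window the $\alpha_r$ sum to at least $W$. So some $k$ in the first half has $|\Delta_k|\le2|U_s|/\sqrt W$.

Put $P=|v_s'|+2|U_s|/\sqrt W+2b$. Apply Lemma 2(b) to $Y'$ from time $s$ and to $Y$ from time $k$. Since $Q(\Delta_r)\le2Q(v_r)+2Q(v'_r)$, this gives
$$\sum_{r=s+\ell}^{s+2\ell-1}\alpha_rQ(\Delta_r)\le4P^2.\tag{11}$$

We now interpolate between (10) and (11). Fix $r$ and drop it from $U$ and $\Delta$. For $j\ge1$ we have $\Delta^j=4^{-j}(u^j-u^0)+\lambda_ru^j$. By Cauchy–Schwarz, for any $J\ge1$,
$$\sum_{j\ge J}2^{-j}|\Delta^j|^2\le(4^{-J}+\lambda_r)\,Q_r(U).$$
In particular, $|\Delta^J|^2$ is at most $2^J$ times the right side. For $0\le j<J$,
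$$|\Delta^j|\le|\Delta^J|+|\Delta^J-\Delta^0|+|\Delta^0-\Delta^j|\le|\Delta^J|+2\big(8^JQ(\Delta)\big)^{1/2}.$$
Together these give
$$|\Delta|^2\le C\,2^J(4^{-J}+\lambda_r)Q_r(U)+C\,8^JQ(\Delta).$$

Choose $J$ with $W^{1/4}<2^J\le2W^{1/4}$. Since $\ell\le t/4$, we have $\lambda_r\le8/(t\alpha_t)\le2/W$. Therefore
$$|\Delta_r|^2\le C\big(W^{-1/4}Q_r(U_r)+W^{3/4}Q(\Delta_r)\big).$$
Average over the second half with weights $\alpha_r$. By (10) and (11), some $r$ there satisfies
$$|\Delta_r|\le C\big(W^{-5/8}|U_s|+W^{-1/8}P\big).$$
Finally, Lemma 2(b) gives $|v_{s+2\ell}|\le|v_r|+b\le|v'_s|+|\Delta_r|+2b$. ∎

### 3.3 Adding the noise

Define
$$\eta_r^2=2\|e_r\|_q^2+\nu^2\alpha_r+r^{-4}\|w_r\|_q^2.$$
If $Y$ is a noiseless trajectory with $Y_s=Z_s$, then for $r\ge s$,
$$\|Z_{r+1}-Y_{r+1}\|_q^2\le(1-4/r)\|Z_r-Y_r\|_q^2+\alpha_r\eta_r^2.\tag{12}$$
To see this, start from (6) and remove $\xi_r$ using (3). Remove $R_r$ using $|a+a'|^2\le(1+2/r)|a|^2+(1+r/2)|a'|^2$. Then apply (7) and the triangle inequality in $L^{q/2}$.

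We prove by induction that
$$\eta_t\le16\rho_t\qquad\text{for all }t\ge32.\tag{13}$$
Assume this at all times before $t$. Steps 1 and 2 use only this hypothesis, so their conclusions also hold at earlier times.

**Step 1: tracking.** By (12) and (2), for $r\le t$,
$$\|Z_r-\bar Y_r\|_q^2\le\sum_{i=32}^{r-1}\Big(\frac{i+1}r\Big)^4\Big(\frac ri\Big)^3\alpha_r(16\rho_r)^2\le2r\alpha_r(16\rho_r)^2.\tag{14}$$
Since $2r\alpha_r\lambda_r^2\le4$ and $|\bar Y_r|\le5D$, it follows that
$$\lambda_r\|Z_r\|_q\le37\rho_r.\tag{15}$$
For a trajectory started at $Y_s=Z_s$, with $t/2\le s\le r\le t$, inequality (12) gives
$$\|Z_r-Y_r\|_q\le C\rho_t\sqrt{(r-s)\alpha_t}.\tag{16}$$

**Step 2: chaining.** We claim that
$$\|A_t(Z_t)\|_q\le C\rho_t.\tag{17}$$
For $t<64$ this follows from (14), Lemma 2(c) and the Lipschitz bound on $A_t$.

For $t\ge64$, put
$$\ell_k=3^k\lceil1/\alpha_t\rceil,\qquad s_k=t-3\ell_k,\qquad W_k=\ell_k\alpha_t\in[3^k,2\cdot3^k].$$
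By (2), $s_0\ge t/2$. Let $N$ be the largest $k$ with $s_k\ge t/2$, so that $\ell_N>t/18$.

For $k\le N$, let $Y^{(k)}$ be the noiseless trajectory started from $Z_{s_k}$ at time $s_k$. Let $Y^{(N+1)}=\bar Y$. Let $V_k$ be the $L^q$ norm of the velocity of $Y^{(k)}$ at time $t-\ell_k$.

Apply Lemma 3 pathwise to $Y^{(k)}$ and $Y^{(k+1)}$ on the window
$$[s_k,s_k+2\ell_k]=[t-\ell_{k+1},\,t-\ell_k].$$
Their distance at time $s_k$ has $L^q$ norm at most $C\rho_t\sqrt{W_k}$. This follows from (16) if $k<N$, and from (14) if $k=N$. By Lemma 2(a) and (15), each $b_r$ and $b'_r$ has $L^q$ norm at most $C\rho_t/t$. Hence
$$V_k\le(1+C3^{-k/8})V_{k+1}+C\rho_t\big(3^{-k/8}+\ell_k/t\big).$$

The product $\prod_k(1+C3^{-k/8})$ converges, and the additive terms sum to at most $C\rho_t$. Also $V_{N+1}\le10\rho_t$ by Lemma 2(c). Thus $V_0\le C\rho_t$.

Lemma 2(b) now gives $\|A_t(Y^{(0)}_t)\|_q\le C\rho_t$, and (16) gives $\|Z_t-Y_t^{(0)}\|_q\le C\rho_t$. This proves (17).

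**Step 3: the gradient estimate.** Let $y_r=w_r-\gamma h_r$, so that $x_r=\Pi_X(y_r)$. By (6) and the update of $h$,
$$y_{r+1}-y_r=-\alpha_r(f_r+2\gamma\xi_r),\qquad\text{where } |f_r|\le|A_r(Z_r)|+2|e_r| .$$
For $r<t$, the induction hypothesis and (17) give $\|f_r\|_q\le C\rho_r$.

Put $\tau_s=\sum_{r=s}^{t-1}\alpha_r$. By (2), $\tau_s\ge8\log(t/s)$, so $\rho_s\le e^{\tau_s/8}\rho_t$. Using (3) for the noise sum,
$$\|x_s-x_t\|_q\le\|y_s-y_t\|_q\le C\rho_s(\tau_s+\sqrt{\tau_s})\le Ce^{\tau_s/4}\rho_t.\tag{18}$$

Unrolling the update of $h$ gives $h_t=\theta_*h_{32}+\sum_{s=32}^{t-1}\theta_sg_s$. The weights are nonnegative, sum to one, and satisfy $\theta_*\le e^{-\tau_{32}}$ and $\theta_s\le2\alpha_se^{-\tau_s}$. Therefore
$$e_t=\theta_*e_{32}+\gamma\sum_s\theta_s\xi_s+\gamma\Big[\theta_*\big(F(x_{32})-F(x_t)\big)+\sum_s\theta_s\big(F(x_s)-F(x_t)\big)\Big].$$
We bound the three terms in $L^q$, using $\sum_s\alpha_se^{-\tau_s/2}\le\int_0^\infty e^{-u/2}du=2$.

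- Let $\xi$ be the noise in $h_{32}$. Since $x^*=\Pi_X(x^*-\gamma F(x^*))$, we have $|x_{32}|\le3D+\gamma|\xi|$. So $\|e_{32}\|_q\le3D+2\nu\le6\rho_{32}$, and the first term is at most $6\rho_t$.
- By (3), the square of the second is at most $\nu^2\sum_s\theta_s^2\le4\sum_s\alpha_se^{-2\tau_s}\rho_s^2\le8\rho_t^2$.
- By (18), the third is at most $C\gamma L\rho_t$.

Thus $\|e_t\|_q\le(9+C\gamma L)\rho_t$. By (15) and (2), $t^{-2}\|w_t\|_q\le\rho_t/10$. Hence
$$\eta_t\le\big(9\sqrt2+1.1+C\gamma L\big)\rho_t.$$
This is at most $16\rho_t$ when $\gamma L\le c$ for a small absolute constant $c$. The induction is complete.

Combining (4), (5), (13), (15) and (17) gives $\gamma\|\operatorname{res}(x_t)\|_q\le C\rho_t$, which is (1).

### 3.4 Parts (a)–(c)

The moment bounds in (a) and (b) follow by substitution. For bounded noise, take $q=2\log t$. By Markov's inequality, $\operatorname{res}(x_t)$ exceeds $e$ times the bound (1) with probability at most $t^{-2}$. The almost-sure rate follows from Borel–Cantelli.

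For (c), let $\Gamma=\operatorname{diag}(\gamma_iI)$ and change variables to $\tilde x=\Gamma^{-1/2}x$. Since $X$ is a product, the method becomes the one above with $\gamma=1$, applied to $\tilde F(\tilde x)=\Gamma^{1/2}F(\Gamma^{1/2}\tilde x)$. This operator is monotone, with parameters
$$\tilde L\le\gamma_{\max}L\le c,\qquad\tilde D\le D/\sqrt{\gamma_{\min}},\qquad\tilde\sigma_q\le\sigma_q\sqrt{\gamma_{\max}}.$$
The original residual is at most $\gamma_{\min}^{-1/2}$ times the new one. Apply (1). ∎

## 4. Proof of Theorem 2

We use a randomly rotated probabilistic zero-chain, a technique of Arjevani et al. [12]. The new point is that the signal revealing the next direction is capped, and is also bounded by the residual of the played point. An algorithm that plays well must therefore learn slowly.

**The instance.** Fix an integer $n\ge1$ and a noise level $s>0$. Let $u_1,\dots,u_n$ be a uniformly random orthonormal family in $\mathbb R^d$. Let $P$ be the projection onto the ball of radius $\sqrt n$. Put $\delta=1/(2n)$ and $\varphi(z)=\min\{1,(z-\delta)_+\}$. For $x\in\mathbb R^d$, define
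$$z_j=\langle u_j,Px\rangle,\qquad a_1=1,\qquad a_{j+1}=\varphi(z_j),\qquad \mathcal T(x)=\sum_{j=1}^na_ju_j .$$
The map $\mathcal T$ is nonexpansive and takes values in that ball, so it has a fixed point there. Hence $F_0=I-\mathcal T$ is monotone and 2-Lipschitz, with a zero of norm at most $\sqrt n$.

To define the oracle, let $m\le n$ be the largest index with $a_m>0$, and let $\pi=\min\{1,a_m^2/s^2\}$. With $\omega$ uniform on $[0,1]$, return
$$\Phi_0(x,\omega)=x-\sum_{j<m}a_ju_j-\frac{\mathbf 1\{\omega<\pi\}}{\pi}\,a_mu_m.$$
This is unbiased for $F_0(x)$, with variance $a_m^2(1-\pi)/\pi\le s^2$.

**The residual bounds the signal.** Write $r(x)=\min\{|F_0(x)|,1\}$. Call $x$ *$k$-blind* if $|z_j|\le\delta$ for all $j>k$. If $x$ is $k$-blind and $k<n$, then $a_j=0$ for $j>k+1$. We claim that also
$$r(x)\ge\frac1{2\sqrt n},\qquad a_{k+1}\le2r(x).\tag{19}$$

Since $P$ is nonexpansive and fixes $\mathcal T(x)$,
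$$|F_0(x)|^2\ge|Px-\mathcal T(x)|^2\ge\sum_{j=1}^n(z_j-a_j)^2.$$
We have $a_{j+1}\ge a_j-\delta-|z_j-a_j|$, with $a_1=1$ and $a_{n+1}=\varphi(z_n)=0$. Summing gives $\sum_j|z_j-a_j|\ge1/2$, and Cauchy–Schwarz gives the first claim. The second follows from $a_{k+1}\le\min\{1,\delta+|F_0(x)|\}$ and $\delta\le r(x)$.

**An idealized run.** Keep a counter $k_t$, starting from $k_1=0$. In round $t$, answer with the oracle above after replacing $a_j$ by $0$ for all $j>k_t+1$. Let $\pi_t=\min\{1,a_{k_t+1}^2/s^2\}$ if $k_t<n$, and $\pi_t=0$ otherwise. Increase the counter by one exactly when $\omega_t<\pi_t$.

By induction on $t$, the event $\{k_t=k\}$, and $x_t$ on that event, are determined by $u_1,\dots,u_k$, the $\omega$'s and the algorithm's random seed. Given these, each $u_j$ with $j>k$ is uniform on the unit sphere of a subspace of dimension $d-k$. By Chebyshev's inequality and a union bound, $x_t$ fails to be $k_t$-blind with probability at most $4n^4/(d-n)$.

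Let $\mathcal E$ be the event that $x_t$ is $k_t$-blind for all $t\le T$. For $d$ large, $\mathbb P(\mathcal E^c)\le1/(4T)$. On $\mathcal E$ the idealized and true runs coincide. It therefore suffices to bound from below
$$\Sigma=\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{t\le T}r(x_t)^p\Big].$$

If $\mathbb P(k_{T+1}<n)\ge1/2$, the first part of (19) gives $\Sigma\ge\frac T4(2\sqrt n)^{-p}$.

Otherwise $\mathbb E k_{T+1}\ge n/2$. On $\mathcal E$, the second part of (19) gives $\pi_t\le(2r(x_t))^p/s^2$, because $a^2\le a^p$ for $a\in[0,1]$. Hence
$$\frac n2\le\sum_{t\le T}\mathbb E\pi_t\le\frac14+\frac{2^p\Sigma}{s^2}.$$
In both cases,
$$\Sigma\ge\tfrac14(2\sqrt n)^{-p}\min\{T,\ n^{1+p/2}s^2\}.\tag{20}$$
By averaging, some fixed family $(u_j)$ makes $\sum_{t\le T}\mathbb E\,r(x_t)^p$ at least this large in the true run.

**Rescaling.** Take
$$n=\big\lceil(TL^2D^2/\sigma^2)^{2/(4+p)}\big\rceil,\qquad\mu=\frac{LD}{2\sqrt n},\qquad s=\frac\sigma\mu,\qquad F(x)=\mu F_0(\sqrt n\,x/D),$$
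and scale the oracle in the same way. This instance has parameters $L,D,\sigma$. Moreover,
$$n^{1+p/2}s^2=4n^{2+p/2}\sigma^2/(LD)^2\ge T.$$
So (20) gives
$$\frac1T\sum_{t\le T}\mathbb E\min\{|F(x_t)|,LD\}^p\ge\frac14\Big(\frac{LD}{4n}\Big)^p\ge\frac14\Big(\frac{\varepsilon_p(T)}8\Big)^p.$$

It remains to pass from $|F|$ to the residual and the gap. We have $|x-2F(x)/L|\le D$ for all $x$. So if $F(x)\ne0$, the point
$$y=x-\frac2LF(x)-D\frac{F(x)}{|F(x)|}$$
lies in $X$. This gives $\operatorname{gap}(x)\ge D|F(x)|$. It also gives $\langle v,F(x)\rangle\ge0$ for all $v\in N_X(x)$, so $\operatorname{res}(x)=|F(x)|$. ∎

When $X$ is a box or $\mathbb R^d$, this instance is a monotone game. Player $i$ controls coordinate $i$ and has cost $\int_0^{x_i}F_i(u,x_{-i})\,du$.

## 5. Proof of Theorem 3

We build an exploration routine whose queries have small total error, and run it at a random time. The routine uses recursive regularization, due to Allen-Zhu [13] and adapted to saddle problems in [6]. Mixing exploration and exploitation through shared randomness follows an idea in [9].

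Rescale so that $L=1$, and put $\Lambda=D+\sigma+\operatorname{res}(x_0)$.

**Lemma 4.** Let $n=16^S$ with $S\ge0$ an integer, and let $1\le p\le2$. There is an uncoupled routine that uses at most $256n^{5/2}$ rounds and outputs $y\in X$ such that
$$\|\operatorname{res}(y)\|_2\le C\Lambda/n,\qquad\sum_{\text{rounds }t}\mathbb E\operatorname{res}(x_t)^p\le C\Lambda^pn^{2-p/2}.$$

*Proof.* Let $y_0=x_0$. For stages $s=0,\dots,S$, put
$$\mu_s=16^s/n,\qquad H_s(x)=F(x)+\sum_{i\le s}\mu_i(x-y_i).$$
The map $H_s$ is $\mu_s$-strongly monotone and 3-Lipschitz. Let $z_s$ solve its variational inequality on $X$, and let $\operatorname{res}_s$ be its residual. Put $H_{-1}=F$ and $z_{-1}=x^*$.

Stage $s$ starts at $w_0=y_s$ and takes $K_s=96/\mu_s$ extragradient steps
$$\hat w_k=\Pi_X\big(w_k-\tfrac1{12}(H_s(w_k)+\zeta_k)\big),\qquad w_{k+1}=\Pi_X\big(w_k-\tfrac1{12}(H_s(\hat w_k)+\zeta_k')\big).$$
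Each evaluation averages $B_s=n64^s$ plays of the same point, and $\zeta_k,\zeta_k'$ are the averaged noises. The stage returns $y_{s+1}=w_{K_s}$. It takes $192n^24^s$ rounds, so the total is at most $256n^{5/2}$. The output is $y=y_{S+1}$.

*Distances.* The two projection inequalities give the usual extragradient estimate
$$
\begin{aligned}
|w_{k+1}-z_s|^2\le{}&|w_k-z_s|^2-\tfrac16\langle H_s(\hat w_k)+\zeta'_k,\hat w_k-z_s\rangle-|\hat w_k-w_k|^2\\
&+\tfrac1{144}|H_s(\hat w_k)-H_s(w_k)+\zeta_k'-\zeta_k|^2 .
\end{aligned}
$$
Use strong monotonicity, the Lipschitz bound, and $|\hat w_k-z_s|^2\ge\frac12|w_k-z_s|^2-|\hat w_k-w_k|^2$. This yields
$$\mathbb E|w_{k+1}-z_s|^2\le\Big(1-\frac{\mu_s}{12}\Big)\mathbb E|w_k-z_s|^2-\frac12\mathbb E|\hat w_k-w_k|^2+\frac{\sigma^2}{B_s}.\tag{21}$$

The point $z_s$ is a resolvent of $H_{s-1}+N_X$ evaluated at $y_s$, and $z_{s-1}$ is a zero of that operator. Hence $|y_s-z_s|\le|y_s-z_{s-1}|$.

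Let $d_s=160\Lambda\,32^{-s}$. Then $e^{-8}d_s^2+12\sigma^2/(\mu_sB_s)\le d_{s+1}^2$, so (21) gives by induction
$$\|y_s-z_s\|_2\le d_s,\qquad\|y_{s+1}-z_s\|_2\le d_{s+1}.\tag{22}$$

*Regularized residuals.* The optimality conditions and nonexpansiveness of the two projections give
$$\operatorname{res}_s(\hat w_k)+\operatorname{res}_s(w_{k+1})\le C\big(|\hat w_k-w_k|+|\zeta_k|+|\zeta'_k|\big).$$
Summing (21) over $k$ therefore yields
$$\sum_{k<K_s}\mathbb E\big[\operatorname{res}_s(\hat w_k)^2+\operatorname{res}_s(w_{k+1})^2\big]\le Cd_s^2.\tag{23}$$
The starting point also has $\mathbb E\operatorname{res}_s(y_s)^2\le Cd_s^2$. Indeed, $\operatorname{res}_s(y_s)=\operatorname{res}_{s-1}(y_s)$, which is covered by (23) for the previous stage, or by $\Lambda$ when $s=0$.

*Original residuals.* Since $\sum_{i\le s}\mu_i\le2\mu_s$ and $\mu_s|x-z_s|\le\operatorname{res}_s(x)$, every $x\in X$ satisfies
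$$\operatorname{res}(x)\le3\operatorname{res}_s(x)+\sum_{i\le s}\mu_i|z_s-y_i|.$$
By (22), $\|z_s-y_i\|_2\le Cd_i$. So the last sum has $L^2$ norm at most $C\Lambda/n$. Together with (23) and $d_S\le C\Lambda/n$, this proves the bound on $y$.

It also shows that the average of $\mathbb E\operatorname{res}(x_t)^2$ over stage $s$ is at most
$$C(\mu_sd_s^2+\Lambda^2n^{-2})\le C\Lambda^2(64^{-s}n^{-1}+n^{-2}).$$
By Jensen's inequality, the sum of $\mathbb E\operatorname{res}(x_t)^p$ over all rounds is at most
$$C\Lambda^p\sum_{s=0}^Sn^24^s\big(8^{-sp}n^{-p/2}+n^{-p}\big)\le C\Lambda^p\big(n^{2-p/2}+n^{5/2-p}\big)\le C\Lambda^pn^{2-p/2},$$
where we used $p\ge1$ and $4^S=\sqrt n$. ∎

**The algorithm.** Divide time into epochs $S=0,1,\dots$. With $n=16^S$, epoch $S$ has $2T_S$ rounds, where $T_S=\lceil256n^{2+p/2}\rceil$. Use the shared bits to choose one of its first $T_S$ rounds uniformly, and start the routine of Lemma 4 there. The routine finishes within the epoch because $p\ge1$. In all other rounds, play the previous epoch's output, or $x_0$ if $S=0$.

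The samples are i.i.d., so the law of the routine does not depend on its starting time. A fixed round $t$ of epoch $S$ coincides with any given round of the routine with probability at most $1/T_S$. Hence
$$\mathbb E\operatorname{res}(x_t)^p\le C(\Lambda/n)^p+\frac{C\Lambda^pn^{2-p/2}}{T_S}\le C(\Lambda/n)^p .$$
Since $t\le Cn^{(4+p)/2}$, Theorem 3 follows. ∎

## References

1. F. Yousefian, A. Nedić, U. V. Shanbhag. Distributed adaptive steplength stochastic approximation schemes for Cartesian stochastic variational inequality problems. arXiv:1301.1711.
2. K. Abe, M. Sakamoto, K. Ariu, A. Iwasaki. Boosting perturbed gradient ascent for last-iterate convergence in games. ICLR 2025.
3. Zheng et al. Last-iterate convergence of single-loop stochastic methods for constrained convex-concave minimax problems. arXiv:2607.11056. The parallel result of Ito et al. (2026) is quoted from [5].
4. Sohrabi et al. Accelerated and stable convergence with anchored generalized optimistic method. arXiv:2606.21528.
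5. J.-H. Kim, A. Alacaoglu. Improving the last-iterate guarantees of anytime algorithms for stochastic monotone variational inequalities. arXiv:2609.15257.
6. L. Chen, L. Luo. Near-optimal algorithms for making the gradient small in stochastic minimax optimization. JMLR 25(387), 2024.
7. S. Lee, D. Kim. Accelerated algorithms for stochastic monotone inclusions with fixed queries. arXiv:2609.35631.
8. J. Lee. Dual-anchoring accelerates stochastic fixed-point iteration. arXiv:2611.41468.
9. C. Fiegel et al. The harder path: last iterate convergence for uncoupled learning in zero-sum games with bandit feedback. arXiv:2604.16087.
10. D. Gadjov, L. Pavel. On the exact convergence to Nash equilibrium in hypomonotone regimes under full and partial-information. arXiv:2104.11096.
11. R. T. Rockafellar. On the maximality of sums of nonlinear monotone operators. Trans. Amer. Math. Soc. 149, 1970.
12. Y. Arjevani, Y. Carmon, J. Duchi, D. Foster, N. Srebro, B. Woodworth. Lower bounds for non-convex stochastic optimization. Math. Program. 199, 2023.
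13. Z. Allen-Zhu. How to make the gradients small stochastically. NeurIPS 2018.
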